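\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Amod}{\mathcal A\text{-}\mathrm{mod}}

\begin{document}

\title[Modality of Parametric Plane Curve Singularities]
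{The Modality of Parametric Plane Curve Singularities in Zero and Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parametric plane branches of modality $0$ and $1$ have been studied by means of lists of normal forms. We give a formula for the modality of an arbitrary plane branch. Let $c$ be its conductor, and let $\nu_1,\dots,\nu_N$ be the multiplicities of its reduced total transform at the centres of the minimal embedded resolution. If the characteristic $p$ is $0$ or at least $c-1$, the left-right modality equals $\sigma=\sum_i\lfloor(\nu_i-3)^2/4\rfloor$. The bound on $p$ is sharp. In every positive characteristic the modality lies between $\sigma$ and $\sigma+4c/p$, and an excess of order $c/p$ does occur. Genzmer found $\sigma$ as the generic dimension of Zariski's moduli space over $\mathbb C$. We also extend his theorem to characteristics larger than the multiplicity, outside an explicit finite set of primes. The main ingredients are the semicontinuity of $\sigma$ and an estimate for the obstructions to deforming a branch together with a vector field.
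\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

Arnold's modality \cite{Ar} is the number of continuous parameters needed to classify a singularity and all its small deformations. For functions under right equivalence it can be computed without any classification. It is the dimension of the $\mu$-constant stratum (\cite{Ga}, and \cite{Sv} in positive characteristic), and for complex plane curves Wall \cite{Wa} expressed it by the multiplicities in a resolution.

For parameterized plane curves under left-right equivalence there are two lines of work. The first fixes the modality and produces normal forms. The simple branches were found by Bruce and Gaffney \cite{BG} over $\mathbb C$, and by Mehmood and Pfister \cite{MP} and Nguyen \cite{Ng} in positive characteristic. The unimodal ones were treated by Ishikawa and Janeczko \cite{IJ} over $\mathbb C$, and by Binyamin, Greuel, Mehmood and Pfister \cite{BGMP} in positive characteristic.

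The second line, started by Zariski \cite{Za}, fixes the semigroup $\Gamma$. Hefez and Hernandes \cite{HH} gave normal forms for complex branches. After work of Delorme \cite{De} on one Puiseux pair, Genzmer \cite{Ge} showed that the general complex branch with semigroup $\Gamma$ depends on $\sigma(\Gamma)$ moduli, where $\sigma(\Gamma)$ is the number in Definition \ref{def.sigma}. Another proof is in \cite{FR}. This gives only a lower bound for the modality, which also involves the special branches with semigroup $\Gamma$ and the branches of all adjacent classes.

In this paper we prove that a branch $\psi$ with semigroup $\Gamma$ and conductor $c$ satisfies
$$\Amod(\psi)=\sigma(\Gamma)\qquad\text{in characteristic } p=0\text{ or }p\geq c-1 .$$
In this range the branches of modality $r$ are therefore known for every $r$. For smaller $p$ the formula can fail. There we do not obtain the exact value, but we determine it up to an error of the optimal order $c/p$ (Theorem \ref{thm.main}). The proof consists of
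\begin{itemize}
\item the semicontinuity of $\sigma$ in arbitrary deformations (Theorem \ref{thm.semi}),
\item a lower bound for the number of moduli that is not affected by inseparable orbit maps (Proposition \ref{prop.lower}),
\item an upper bound for the number of moduli of every equisingular family, in every characteristic (Proposition \ref{prop.upper}).
\end{itemize}
No normal forms or computer calculations are needed for these steps. The cohomology of logarithmic vector fields, used in the last step, was applied to moduli of curves by Mattei \cite{Ma} and Genzmer \cite{Ge}. Our choice of weights near half the multiplicities corresponds to Genzmer's balanced bases.

\medskip
Throughout, $K$ is an algebraically closed field of characteristic $p\geq0$.

\begin{defn}
A \emph{parameterization} (of a plane branch) over a field $F$ is a pair $\psi=(x(t),y(t))\in tF[[t]]^2$ for which $\delta=\dim_F F[[t]]/F[[x(t),y(t)]]$ is finite. Its \emph{semigroup} $\Gamma$ is the set of orders of the nonzero elements of $F[[x(t),y(t)]]$. It has conductor $c=2\delta$. We denote the minimal generators of $\Gamma$ by $\beta_0<\dots<\beta_g$, and put $e_j=\gcd(\beta_0,\dots,\beta_j)$ and $n_j=e_{j-1}/e_j$.
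\end{defn}

Let $\mL=\mathrm{Aut}\,K[[x,y]]$ and $\mA=\mL\times\mathrm{Aut}\,K[[t]]$. The connected algebraic group $\mA_k$ of $k$-jets acts on the affine space of $k$-jets of pairs $(x(t),y(t))$. We always take $k>4\delta$, so that the $\mA$-class of a parameterization is determined by its $k$-jet \cite[Proposition 2.2]{BGMP}.

\begin{defn}
For an irreducible, invariant, constructible set $\Sigma$ of $k$-jets, its \emph{number of moduli} $\dim\Sigma/\mA$ is the codimension of a general orbit in $\Sigma$. The \emph{modality} $\Amod(\psi)$ is the maximum of $\dim\Sigma/\mA$ over all closed irreducible invariant $\Sigma$ containing $j^k\psi$.
\end{defn}

This agrees with \cite[Definition 2.5]{BGMP}, because a dense open part of each $\Sigma$ lies in one Rosenlicht stratum. If $\Sigma$ is the union of the orbits met by a family $(\psi_\lambda)_{\lambda\in S}$ with $S$ irreducible, then $\dim\Sigma/\mA$ is the codimension in $S$ of a general equivalence class.

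For a point $Q$ infinitely near to the origin, let $m_Q\geq 0$ be the multiplicity at $Q$ of the strict transform of the branch, and $\varepsilon_Q$ the number of exceptional curves through $Q$. The point is \emph{free} if $\varepsilon_Q=1$ and \emph{satellite} if $\varepsilon_Q=2$. It is \emph{proximate} to $P$ if it lies on the exceptional curve of $P$ or on its strict transform.

Let $P_1,P_2,\dots$ be the points on the branch. They are rational over the ground field. We write $m_i,\varepsilon_i$ for their invariants, and $j\to i$ if $P_j$ is proximate to $P_i$. Then $m_i=\sum_{j\to i}m_j$. Let $P_1,\dots,P_N$ be the centres of the minimal embedded resolution, with $N=0$ for a smooth branch. These data and $\Gamma$ determine each other, by rules independent of the field \cite{Ca}.

\begin{defn}\label{def.sigma}
We put $\nu_i=m_i+\varepsilon_i$ and
$$\sigma(\Gamma)=\sum_{i=1}^N\Big\lfloor\frac{(\nu_i-3)^2}{4}\Big\rfloor .$$
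\end{defn}

\section{Semicontinuity of $\sigma$}

We express $\sigma$ as a maximum over complete ideals, of a sum in which every term is semicontinuous. For the theory of complete ideals see \cite[Chapter 14]{HS}.

For integer weights $d=(d_Q)$ on finitely many infinitely near points put
$$q(d)=\sum_Q d_Q\,(m_Q+\varepsilon_Q-3-d_Q).$$
The weights are \emph{consistent} if each $d_Q$ is nonnegative and at least the sum of the weights of the points proximate to $Q$. Consistent weights are exactly the multiplicities at the base points of a complete ideal. This ideal has colength $\ell(d)=\sum d_Q(d_Q+1)/2$, and its minimal order along the branch is $\sum d_Qm_Q$.

\begin{lem}\label{lem.max}
We have $q(d)\leq\sigma(\Gamma)$ if $d$ is nonnegative, and also if $d$ is supported on $P_1,\dots,P_N$. Equality holds for some consistent $d$ supported on $P_1,\dots,P_N$.
\end{lem}

\begin{proof}
The term of $P_i$ is at most $\lfloor(\nu_i-3)^2/4\rfloor$, with equality if $|2d_i-\nu_i+3|\leq1$. At all points other than $P_1,\dots,P_N$ we have $m_Q+\varepsilon_Q\leq2$. This gives the inequality.

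Call $i\leq N$ of the first kind if $i=1$ or if $P_i$ and $P_{i+1}$ are both free. In that case $m_i\geq2$, and we set $d_i=\lfloor(m_i-2)/2\rfloor$. For the other $i\leq N$ we set $d_i=\lfloor(m_i-1)/2\rfloor$. Then $q(d)=\sigma(\Gamma)$.

It remains to check consistency at $P_i$ for $i<N$. If at least two points are proximate to $P_i$, then $\sum_{j\to i}d_j\leq\lfloor(m_i-2)/2\rfloor\leq d_i$. If only $P_{i+1}$ is proximate to $P_i$, then $m_{i+1}=m_i$. So $d_{i+1}\leq d_i$, unless $i$ is of the first kind and $i+1$ is not. But then $P_{i+1}$ is free and $P_{i+2}$ is satellite, so $P_{i+2}$ is proximate to $P_i$ as well, a contradiction.
\end{proof}

For a one-dimensional local domain $(R,\mathfrak m)$ with finite normalization $\bar R$ put
$$\gamma(R)=\length(\rad\bar R/\mathfrak m)=\length(\bar R/R)+1-\length(\bar R/\rad\bar R),$$
where $\rad$ is the Jacobson radical and lengths are taken over $R$.

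\begin{lem}\label{lem.pencil}
Let $(\mO,\mathfrak m)$ be an excellent regular local ring of dimension $2$. Let $\langle f_1,f_2\rangle$ be an $\mathfrak m$-primary ideal whose base points are rational, with multiplicities $d$. For an indeterminate $u$ put $R=\mO[u]_{\mathfrak m[u]}/\langle f_1-uf_2\rangle$. Then
$$\sum d_Q(d_Q+3-\varepsilon_Q)=3\ell(d)-\gamma(R)+1.$$
\end{lem}

\begin{proof}
The curve $f_1-uf_2=0$ has multiplicity $d_Q$ at $Q$. After the base points are blown up, $(f_1:f_2)$ is a morphism to $\mathbb P^1$. The strict transform of the curve is a localization of its generic fibre, so it is regular. Hence $\length(\bar R/R)=\sum d_Q(d_Q-1)/2$.

The closed points of the strict transform correspond to the exceptional curves on which the morphism is not constant. Their residue degrees are the degrees of the morphism on these curves. The degree on the curve of $P$ is $d_P$ minus the weights of the points proximate to $P$. Hence $\length(\bar R/\rad\bar R)=\sum d_Q(1-\varepsilon_Q)$, and the formula follows.
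\end{proof}

The next lemma is a form of the semicontinuity of $\mu-\delta$ for complex curves \cite{BuG}. We need it for imperfect residue fields.

\begin{lem}\label{lem.genus}
Let $R$ be an excellent Cohen--Macaulay local domain of dimension $2$. Let $sR$ and $\fp$ be prime ideals such that $R/\fp$ is a discrete valuation ring with uniformizer $s$. Then $\gamma(R_\fp)\leq\gamma(R/sR)$.
\end{lem}

\begin{proof}
Let $R'$ be the ring of all $h\in\Frac R$ which lie in $R_\fp+\rad\overline{R_\fp}$ and in $R_{\mathfrak q}$ for every other prime $\mathfrak q$ of height one. It is contained in the normalization, so it is finite over $R$.

The value of $h\in R'$ at $\fp$ lies in $\Frac(R/\fp)$ and is integral over $R/\fp$. It is therefore the value of some $h_0\in R$. A high power of $h-h_0$ lies in $\fp R_\fp$ and in all $R_{\mathfrak q}$, hence in $\fp$, because $R$ is Cohen--Macaulay. Thus $R'$ is local, with the same residue field as $R$.

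The module $R'/R$ is supported on $V(\fp)$, has no $s$-torsion, and has length $\gamma(R_\fp)$ at $\fp$. So $R'/(R+sR')$ has length $\gamma(R_\fp)$. By the definition of $R'$ we have $sR'=R'\cap sR_{sR}$. Hence $R'/sR'$ is a local subring of the normalization of $R_0=R/sR$, with the residue field of $R_0$. It lies in $R_0+\rad\bar R_0$, which gives the inequality.
\end{proof}

\begin{thm}[Semicontinuity of $\sigma$]\label{thm.semi}
Let $A=K[[s]]$, and let $\psi\in tA[[t]]^2$ reduce modulo $s$ to a parameterization $\psi_0$ with semigroup $\Gamma_0$. Then $\psi$ is a parameterization over $F=\Frac A$, and its semigroup $\Gamma$ satisfies
$$c(\Gamma)\leq c(\Gamma_0)\qquad\text{and}\qquad\sigma(\Gamma)\leq\sigma(\Gamma_0).$$
\end{thm}

\begin{proof}
The map $A[[x,y]]\to A[[t]]/\langle t^v\rangle$ has rank $\#(\Gamma\cap[0,v))$ over $F$ and rank $\#(\Gamma_0\cap[0,v))$ modulo $s$. The first rank is at least the second for every $v$. This gives $\delta(\psi)\leq\delta(\psi_0)$.

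Assume $\sigma(\Gamma)>0$. Choose consistent weights $d$ for $\psi$ with $q(d)=\sigma(\Gamma)$, and let $I\subset F[[x,y]]$ be their complete ideal. The ideal $J=I\cap A[[x,y]]$ generates $I$, and $A[[x,y]]/J$ is free over $A$ of rank $\ell(d)$. So the image $I_0\subset K[[x,y]]$ of $J$ has colength $\ell(d)$.

Let $d^0$ be the multiplicities of $I_0$ at its base points, and $m^0_Q$ the multiplicities of $\psi_0$. The complete ideal of $d^0$ is the integral closure of $I_0$. Orders in $t$ cannot decrease modulo $s$. Therefore
$$\ell(d^0)\leq\ell(d)\qquad\text{and}\qquad\sum d^0_Qm^0_Q\geq\sum d_im_i .$$

Let $f_1,f_2$ be general $K$-linear combinations of generators of $J$. They have the same base points and multiplicities as $I$ over $F$, and as $I_0$ modulo $s$. Let $R$ be the localization of $A[[x,y]][u]/\langle f_1-uf_2\rangle$ at the prime $\langle s,x,y\rangle$, and put $\fp=\langle x,y\rangle R$. Since $f_1,f_2$ are coprime modulo $s$, the ring $R/sR$ is a domain, and Lemma \ref{lem.genus} applies. Lemma \ref{lem.pencil} applies to $R_\fp$ and to $R/sR$. We obtain
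$$\sigma(\Gamma)=\sum d_im_i-3\ell(d)+\gamma(R_\fp)-1\leq\sum d^0_Qm^0_Q-3\ell(d^0)+\gamma(R/sR)-1 .$$
The right-hand side is $q(d^0)$ for $\psi_0$. It is at most $\sigma(\Gamma_0)$ by Lemma \ref{lem.max}.
\end{proof}

\begin{rem}
The first paragraph of the proof shows that the smallest element in which $\Gamma$ and $\Gamma_0$ differ belongs to $\Gamma$. This is the lexicographic semicontinuity asked for in \cite[Remark 2.12]{BGMP}. Over $\mathbb C$ the underlying inequality is known, see \cite{BL} and \cite{BCG}.
\end{rem}

\section{Methods of proof and overview of results}

\begin{thm}[Modality formula]\label{thm.main}
Let $\psi$ be a parameterization over $K$ with semigroup $\Gamma$ and conductor $c$.
\begin{enumerate}
\item If $p=0$ or $p\geq c-1$, then $\Amod(\psi)=\sigma(\Gamma)$.
\item For every $p>0$ we have $\sigma(\Gamma)\leq\Amod(\psi)\leq\sigma(\Gamma)+4c/p$.
\end{enumerate}
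\end{thm}

In particular, the modality of a complex plane branch is a topological invariant. In Section \ref{sec.ex} we show that (1) can fail for $p=c-3$, and that the term $4c/p$ in (2) is optimal up to the constant.

Table \ref{tab} lists the smallest values of $\sigma$. It is read off from the multiplicity sequences, noting that $\beta_0\geq8$ implies $\sigma\geq6$. Its first two rows recover the semigroups of the known simple and unimodal complex branches. By (2), a branch of modality $r\leq4$ in any characteristic belongs to one of the rows $0,\dots,r$.

\begin{table}[h]
\caption{Plane branches of modality at most $4$, for $p=0$ or $p\geq c-1$. A star denotes any admissible generator.}\label{tab}
\begin{tabular}{|c|l|}\hline
Modality & Semigroups\\ \hline
0 & $\mathbb N$, $\langle2,*\rangle$, $\langle3,*\rangle$, $\langle4,5\rangle$, $\langle4,6,*\rangle$, $\langle4,7\rangle$\\ \hline
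1 & $\langle4,9\rangle$, $\langle4,10,*\rangle$, $\langle4,11\rangle$, $\langle5,6\rangle$, $\langle5,7\rangle$, $\langle5,8\rangle$\\ \hline
2 & $\langle4,13\rangle$, $\langle4,14,*\rangle$, $\langle4,15\rangle$, $\langle5,9\rangle$, $\langle6,7\rangle$, $\langle6,8,*\rangle$\\ \hline
3 & $\langle4,17\rangle$, $\langle4,18,*\rangle$, $\langle4,19\rangle$, $\langle5,11\rangle$, $\langle5,12\rangle$, $\langle5,13\rangle$, $\langle6,9,*\rangle$, $\langle6,10,*\rangle$\\ \hline
4 & $\langle4,21\rangle$, $\langle4,22,*\rangle$, $\langle4,23\rangle$, $\langle5,14\rangle$, $\langle6,11\rangle$, $\langle7,8\rangle$, $\langle7,9\rangle$\\ \hline
\end{tabular}
\end{table}

The theorem rests on Theorem \ref{thm.semi} and on two propositions, which are proved in the next two sections. Let $\Sigma_\Gamma$ be the set of $k$-jets with semigroup $\Gamma$.

\begin{prop}\label{prop.lower}
In every characteristic, $\Sigma_\Gamma$ is irreducible and $\dim\Sigma_\Gamma/\mA\geq\sigma(\Gamma)$.
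\end{prop}

\begin{prop}\label{prop.upper}
Let $\Sigma$ be a closed irreducible invariant set of jets whose generic point is a parameterization with semigroup $\Gamma$ and conductor $c$. If $p=0$ or $p\geq c-1$, then $\dim\Sigma/\mA\leq\sigma(\Gamma)$. For every $p>0$ we have $\dim\Sigma/\mA\leq\sigma(\Gamma)+4c/p$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The lower bound follows from Proposition \ref{prop.lower}. Let $\Sigma\ni j^k\psi$ be closed, irreducible and invariant. Its local ring at $j^k\psi$ is dominated by a discrete valuation ring. So it has a local embedding into $K'[[s]]$ for some algebraically closed field $K'\supset K$. By Theorem \ref{thm.semi}, the generic point of $\Sigma$ is a parameterization whose semigroup $\Gamma'$ satisfies $c(\Gamma')\leq c$ and $\sigma(\Gamma')\leq\sigma(\Gamma)$. Now apply Proposition \ref{prop.upper}.
\end{proof}

\section{The lower bound in arbitrary characteristic}\label{sec.lower}

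We prove Proposition \ref{prop.lower} by counting the equations for an automorphism to fix a sequence of infinitely near points. We may assume that $\Gamma\neq\mathbb N$.

For a branch with $\ord x(t)\leq\ord y(t)$, coordinates at the points $P_i$ are given by $(x_1,y_1)=(x,y)$ and
\begin{equation}\label{eq.chart}
(x_{i+1},y_{i+1})=(x_i,\ y_i/x_i-\lambda_{i+1})\qquad\text{or}\qquad(x_{i+1},y_{i+1})=(y_i,\ x_i/y_i).
\end{equation}
The exceptional divisor is $x_i=0$ at a free point and $x_iy_i=0$ at a satellite point. If $P_{i+1}$ is free, the first formula applies and $\lambda_{i+1}$ is arbitrary, except that it is nonzero when $P_i$ is satellite. If $P_{i+1}$ is satellite, either the second formula applies, or $P_i$ is satellite and the first applies with $\lambda_{i+1}=0$. The sequence of cases depends only on $\Gamma$.

Fix $M\gg0$. The coordinates $\lambda_i$ of the free points among $P_2,\dots,P_M$ range over an open subset $S$ of an affine space. For $\lambda\in S$ let $\psi_\lambda$ be the parameterization defined by $(x_M,y_M)=(t,0)$. By finite determinacy, every parameterization with semigroup $\Gamma$ is equivalent to some $\psi_\lambda$. So $\Sigma_\Gamma$ is irreducible.

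The group $\mL$ acts on the variety of sequences of $M$ infinitely near points through a jet group $\mL_l$. If $\psi_\lambda$ and $\psi_{\lambda'}$ are equivalent, their sequences lie in the same orbit. Let $I\subset S\times\mL_l$ be the closed set of pairs $(\lambda,\varphi)$ such that $\varphi$ fixes $P_1(\lambda),\dots,P_M(\lambda)$.

\begin{lem}\label{lem.count}
At every point $(\lambda^0,\mathrm{id})$ the dimension of $I$ is at least $\dim\mL_l+\sigma(\Gamma)$.
\end{lem}

\begin{proof}
Choose $d_1,\dots,d_N\geq0$ with $q(d)=\sigma(\Gamma)$, and put $r=\sum_{i\leq N}d_im_i$. We may assume $M\geq N+r$. Set $d_i=-1$ for $N<i\leq N+r$, and $d_i=0$ for $i>N+r$. Define $h_1=1$ and $h_{i+1}=h_ix_{i+1}^{d_i}$. Up to a unit, $h_{N+1}=x_{N+1}^r$. So each $h_i$ is regular at $P_i$, and it vanishes there if $d_i=-1$.

We represent elements of $\mL_l$ by polynomials. We construct locally closed sets $S\times\mL_l=I_0\supset I_1\supset\dots\supset I_M$ containing $(\lambda^0,\mathrm{id})$ such that, on $I_{i-1}$,
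$$\varphi(x_i)=x_i+h_iA_i,\qquad\varphi(y_i)=y_i+h_iB_i .$$
Here $A_i,B_i$ are power series in $x_i,y_i$ whose coefficients are regular on $I_{i-1}$ and vanish for $\varphi=\mathrm{id}$. Moreover $x_i\mid A_i$ if $\varepsilon_i\geq1$, and $y_i\mid B_i$ if $\varepsilon_i=2$. For $i=1$ this is clear.

Define $I_i\subset I_{i-1}$ by the condition that $A_i$ and $B_i$ have order at least $d_i+1$. These are $(d_i+1)(d_i+2-\varepsilon_i)$ equations, and on $I_i$ the map $\varphi$ fixes $P_i$. For the first formula in \eqref{eq.chart} we have
$$\varphi(y_{i+1})-y_{i+1}=\frac{h_i\,(x_iB_i-y_iA_i)}{x_i\,\varphi(x_i)} .$$
The series $h_iA_i$ is divisible by $h_{i+1}x_{i+1}$. After shrinking $I_i$, the quotient $\varphi(x_i)/x_i$ is a unit at $P_{i+1}$. The expression $x_iB_i-y_iA_i$ is divisible by $x_{i+1}^{d_i+2}$, and also by $y_{i+1}$ if $P_{i+1}$ is satellite. This gives the required form at $P_{i+1}$. For the second formula in \eqref{eq.chart}, exchange $x_i$ and $y_i$.

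For $i\geq2$ the point $P_i$ contributes $2-\varepsilon_i$ to $\dim S$. For $i=1$, two of the equations hold identically on $\mL_l$. So the net contribution of each point to the dimension is at least
$$(2-\varepsilon_i)-(d_i+1)(d_i+2-\varepsilon_i)=-d_i(d_i+3-\varepsilon_i).$$
The sum over $i>N$ is $r$, so the sum over all $i$ is $q(d)$. Since $I_M\subset I$, the lemma follows from Krull's principal ideal theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.lower}]
For general $\lambda^0$, every component of $I$ through $(\lambda^0,\mathrm{id})$ dominates $S$. By Lemma \ref{lem.count}, the stabilizer of a general sequence has dimension at least $\dim\mL_l+\sigma(\Gamma)-\dim S$. Its orbit has dimension at most $\dim S-\sigma(\Gamma)$. Hence a general equivalence class of the family $(\psi_\lambda)$ has codimension at least $\sigma(\Gamma)$.
\end{proof}

\section{The upper bound in arbitrary characteristic}\label{sec.upper}

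\subsection{Logarithmic vector fields}
Let $F$ be a finitely generated extension field of $K$, and let $\psi$ be a singular parameterization over $F$. Let $X\to\operatorname{Spec}F[[x,y]]$ be the blow-up of $P_1,\dots,P_N$. Write $E_i$ and $E_i^*$ for the strict and total transforms of the $i$-th exceptional curve, and $C$ for the strict transform of the branch. Put
$$E=\sum E_i,\qquad\Delta=E+C,\qquad v_i=(\Delta-E_i)\cdot E_i .$$
A \emph{cycle} is a divisor $Z=\sum Z_iE_i$.

On $X$ we have $H^1(\mO_X)=0$, and every coherent sheaf has finite-dimensional $H^1$ and vanishing $H^2$. So a map of coherent sheaves is surjective on $H^1$ whenever the support of its cokernel contains no $E_i$. We use this repeatedly.

The following facts depend only on $\Gamma$ and are classical (see \cite{Za}, \cite{Ca}, \cite{EN}).
\begin{itemize}
\item We have $n_j\geq2$, $\ n_j\beta_j<\beta_{j+1}$, and
$c=\sum_{j\geq1}(n_j-1)\beta_j-\beta_0+1=\sum m_i(m_i-1)$.
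\item The dual graph of $E$ is a tree, and $C$ meets only $E_N$. There are $g$ components with $v_i=3$. They are denoted by $R_1,\dots,R_g=E_N$ and lie in this order on the path from $E_1$ to $E_N$. Each carries one chain off this path, its \emph{dead branch}. All other components have $v_i\leq2$.
\item Along $R_j$, the equation of the branch has order $n_j\beta_j$, and a transversal linear form has order $\beta_0/e_j$.
\item Put $\rho_0=0$ and $\rho_j=e_{j-1}\beta_j$. Let $T_{0j}$ be the connected component of $E-R_j$ containing $E_1$. For $0<l<j$, let $T_{lj}$ be the part of $E-R_l-R_j$ between $R_l$ and $R_j$, including the dead branches attached to it. Up to sign, the intersection matrix of the dead branch at $R_j$ has determinant $n_j$, and that of $T_{lj}$ has determinant
\begin{equation}\label{eq.det}
\det T_{lj}=\frac{\rho_j-\rho_l}{e_{j-1}e_j}=\frac{\beta_j}{e_j}-n_j\,\frac{\rho_l}{e_{j-1}^2}.
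\end{equation}
\end{itemize}
The numbers $n_j$ and $\det T_{0j}$ are the weights of the splice diagram. The case $l>0$ follows from Jacobi's identity, since the inverse intersection matrix of $E$ has entry $-n_l\beta_l/e_j$ at $(R_l,R_j)$ for $l\leq j$. As $e_{j-1}^2$ divides $\rho_l$, the numbers $n_j$ and $\det T_{lj}$ are coprime. Both are at most $\beta_j/e_j$.

Let $V=T_X(-\log\Delta)$ be the rank two bundle of vector fields tangent to $\Delta$. Let $K_X=\sum E_i^*$ be the canonical cycle. Since $E=\sum(1-\varepsilon_i)E_i^*$, we have $\det V\cong\mO(W)$, where
$$W=\sum m_iE_i^*-K_X-E=\sum(\nu_i-2)E_i^*\geq0 .$$

\begin{lem}\label{lem.W}
\begin{enumerate}
\item For an effective cycle $D=\sum d_iE_i^*$ we have $\chi(V|_D)=-q(d)$.
\item $W_N=c-1$, and the coefficient of $R_j$ in $W$ is less than $n_j\beta_j$.
\item $H^1(V(-W))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Riemann--Roch, $\chi(V|_D)=W\cdot D-D\cdot(D+K_X)$. Now use $E_i^*\cdot E_j^*=-\delta_{ij}$.

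(2) We have $W_N=\sum(\nu_i-2)m_i$. Moreover $\sum_{i\leq N}\varepsilon_im_i=\sum_{i<N}m_i$ and $m_N=1$, so $W_N=c-1$. The second claim holds because $\sum m_iE_i^*$ is the exceptional part of the divisor of the equation of the branch.

(3) We have $V(-W)\cong\Omega^1(\log\Delta)$. By the residue sequence along the affine curve $C$, it suffices to show $H^1(\Omega^1(\log E))=0$. Consider the blow-up $\pi$ of a point lying on $\varepsilon$ boundary components, with exceptional curve $E'$. Near $E'$, the pull-back of the old sheaf of logarithmic forms is included in the new one as
\begin{equation}\label{eq.blow}
\mO^2\subset\mO^{\varepsilon}\oplus\mO(E')^{2-\varepsilon}.
\end{equation}
Since $R\pi_*\mO(E')=R\pi_*\mO=\mO$, the cohomology does not change. The claim follows by induction.
\end{proof}

\subsection{The Kodaira--Spencer map}
As $F$ is infinite, there is a section $\xi\in H^0(V)$ whose order along each $E_i$ is minimal among all global sections. Let $D_i$ be the minimum of this order and $W_i$, and put
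$$D=\sum D_iE_i,\qquad\mG=V(-D).$$
Then $H^0(\mG)=H^0(V)$. Lemmas \ref{lem.W} and \ref{lem.max} give
\begin{equation}\label{eq.chi}
h^1(V)-h^1(\mG)=-\chi(V|_D)\leq\sigma(\Gamma).
\end{equation}
Sections of $V$ preserve the ideal of every effective cycle $Z$. So the Lie bracket with $\xi$ is an $F$-linear map of sheaves $V(-Z)\to\mG(-Z)$. In particular we obtain
$$\ad\xi:H^1(V)\longrightarrow H^1(\mG).$$
Let $H\subset H^1(\mG)^*$ be the space of linear forms vanishing on its image.

A derivation $\partial\in\Der_K(F)$ acts on $F[[x,y]]$ and on $F[[t]]$ through the coefficients. Locally on $X$ it has extensions
$$\partial_\alpha=\partial+a_\alpha\partial_x+b_\alpha\partial_y,\qquad a_\alpha,b_\alpha\text{ rational},$$
which preserve $\mO_X$ and the ideals of the components of $\Delta$. To find one, differentiate the coefficients in a standard chart of $X$. Then subtract a regular vector field so that local equations of these components are annihilated. The differences $\partial_\alpha-\partial_{\alpha'}$ form a cocycle in $V$. This defines an $F$-linear map $\kappa:\Der_K(F)\to H^1(V)$.

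\begin{lem}\label{lem.KS}
\begin{enumerate}
\item We have $\ad\xi\circ\kappa=0$. Hence $\rank\kappa\leq\sigma(\Gamma)+\dim H$.
\item If $\psi$ is the generic point of a closed irreducible invariant set $\Sigma$ of jets and $F=K(\Sigma)$, then $\dim\Sigma/\mA\leq\rank\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $[\xi,\partial_\alpha]$ is a local section of $\mG$, so $[\xi,\partial_\alpha-\partial_{\alpha'}]$ is a coboundary. The kernel of $\ad\xi$ has dimension $h^1(V)-h^1(\mG)+\dim H$. Now use \eqref{eq.chi}.

(2) If $\kappa(\partial)=0$, there is a global extension $\partial+a\partial_x+b\partial_y$. It preserves the ideal of $E$, so $a,b\in\langle x,y\rangle F[[x,y]]$. On $C=\operatorname{Spec}F[[t]]$ it induces a derivation $\partial+e(t)\frac{d}{dt}$ with $e(0)=0$. Therefore
$$\partial\psi=(a(\psi),b(\psi))-e(t)\psi'(t),$$
and the $k$-jet of this vector is tangent to the orbit of $\psi$. The map $\partial\mapsto\partial\psi$ is injective, because the coefficients of $\psi$ generate $F$. So $\dim\ker\kappa$ is at most the dimension of a general orbit. Finally $\dim_F\Der_K(F)=\dim\Sigma$, as $K$ is perfect.
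\end{proof}

\subsection{Polar cycles}
It remains to bound $\dim H$. For an effective cycle $Z$, let $U_Z$ be the image of $H^1(\mG(-Z))$ in $H^1(\mG)$. The ideal $\mO(-Z)+\mO(-Z')$ has finite colength in $\mO(-\min(Z,Z'))$. Hence $U_{\min(Z,Z')}=U_Z+U_{Z'}$. Also $U_{W-D}=0$ by Lemma \ref{lem.W}.

So for every nonzero subspace $H'\subset H$ there is a smallest effective cycle $Z$ such that $H'$ vanishes on $U_Z$. We call it the \emph{polar cycle} of $H'$. It satisfies
\begin{equation}\label{eq.Z}
0<Z\leq W-D .
\end{equation}
For $E_i\leq Z$, let $H'_i\subsetneq H'$ be the subspace of forms vanishing on $U_{Z-E_i}$. For such $i$ we have $D_i<W_i$, so $\xi$ restricts to a nonzero section of $\mG|_{E_i}$.

Put $a_i=-D\cdot E_i$. If $u$ is a local equation of $E_i$, the field $u\partial_u$ gives a canonical nowhere vanishing section $\theta_i$ of $V|_{E_i}$. The quotient by it is the logarithmic tangent bundle of $E_i\cong\mathbb P^1$. Twisting gives
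\begin{equation}\label{eq.seq}
0\to\mO(a_i)\to\mG|_{E_i}\to\mO(a_i+2-v_i)\to0 .
\end{equation}
Suppose that $\xi|_{E_i}\neq0$. We call $E_i$ \emph{dicritical} if $\xi|_{E_i}$ lies in the subbundle $\mO(a_i)$, and \emph{special} if in addition $v_i=3$. Let $\mN_i$ be the quotient of $\mG|_{E_i}$ by the saturated line subbundle containing $\xi$, and put $b_i=\deg\mN_i$. From \eqref{eq.seq} we get
\begin{equation}\label{eq.b}
\begin{aligned}
&b_i\geq a_i\geq v_i-2&&\text{if $E_i$ is not dicritical},\\
&b_i=a_i+2-v_i,\quad a_i\geq0&&\text{if $E_i$ is dicritical}.
\end{aligned}
\end{equation}
In particular, $b_i\geq v_i-2$ unless $E_i$ is special.

\begin{lem}\label{lem.polar}
Let $Z$ be the polar cycle of $H'$, let $Y=Z-E$, and let $E_i\leq Z$.
\begin{enumerate}
\item $1\leq\dim H'/H'_i\leq(Y-C)\cdot E_i+v_i-1-b_i$.
\item If $E_i$ is dicritical, then the integer $Y_i$ is zero in $F$.
\end{enumerate}
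\end{lem}

\begin{proof}
(1) Put $Z'=Z-E_i$. Restriction to $U_{Z'}$ embeds $H'/H'_i$ into the dual of $H^1(\mG(-Z')|_{E_i})$. The map $H^1(\mO(-Z'))\to H^1(\mG)$ given by multiplication with $\xi$ factors through $H^1(\mO_X)=0$. So the forms in question vanish on the image of $H^1(\mO(-Z')|_{E_i})$. They therefore factor through $H^1(\mN_i(-Z'))$. This space is then nonzero, and its dimension is
$$Z'\cdot E_i-b_i-1=(Y-C)\cdot E_i+v_i-1-b_i .$$

(2) Use coordinates $u,z$ at the generic point of $E_i=\{u=0\}$. There $\xi\equiv u^{D_i}w\,u\partial_u$ modulo $u^{D_i+1}V$, with $w$ a unit. For a section $\eta=u^{Y_i}(a\,u\partial_u+b\,\partial_z)$ of $V(-Z')$ we compute
$$[\xi,\eta](z)\equiv Y_i\,w\,b\,u^{Y_i+D_i}\pmod{u^{Y_i+D_i+1}}.$$
So the bracket induces an $\mO$-linear map $V(-Z')\to\mN_i(-Z')$. If $Y_i\neq0$ in $F$, it is generically surjective, hence surjective on $H^1$. Since $H'$ vanishes on the image of $\ad\xi$, this would give $H'=H'_i$, a contradiction.
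\end{proof}

A \emph{block} is a connected component of the union of those $E_i$ which are not special. A block is \emph{resonant} if it does not contain $E_N$ and the determinant of its intersection matrix is zero in $F$.

\begin{lem}\label{lem.cases}
Let $Z$ be the polar cycle of $H'$, and let $Y=Z-E$.
\begin{enumerate}
\item If $Y$ has a positive coefficient, then there is a special component $E_i=R_j$ with $Y_i>0$ and $\dim H'/H'_i\leq2$. If $j=g$, this dimension is $1$.
\item Otherwise $Z$ contains a resonant block $T$, and $\dim H'/H'_i=1$ for $E_i\subset T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Y^+$ be the positive part of $Y$. Since $(Y^+)^2<0$, some $E_i$ in its support satisfies $Y\cdot E_i\leq Y^+\cdot E_i<0$. Lemma \ref{lem.polar}(1) then gives $b_i<v_i-2$, so $E_i$ is special. As $b_i\geq-1$, the same inequality gives $\dim H'/H'_i\leq2-C\cdot E_i$.

(2) Now $Z$ is reduced. For $E_i\leq Z$, the number $o_i=-(Y-C)\cdot E_i$ counts the neighbours of $E_i$ in $\Delta$ which are not in $Z$. Lemma \ref{lem.polar}(1) says that
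\begin{equation}\label{eq.o}
o_i+b_i\leq v_i-2 .
\end{equation}

Suppose first that all components of $Z$ are special. Choose one, $E_i$, with at most one neighbour in $Z$. Then $o_i\geq2$ and $b_i=a_i-1$, so \eqref{eq.o} forces $o_i=2$ and $a_i=0$. Thus $\xi$ is a nowhere vanishing multiple of $\theta_i$ along $E_i$, and $E_i$ has a special neighbour $E_j$. At their common point, $\xi$ is also a multiple of $\theta_j$. This is impossible, since $\theta_i$ and $\theta_j$ are independent there.

So $Z$ has a component $E_i$ which is not special. For every such component, \eqref{eq.b} and \eqref{eq.o} give
$$o_i=0,\qquad a_i=b_i=v_i-2 .$$
Hence $\dim H'/H'_i=1$. Moreover, $Z$ contains the whole block $T$ of $E_i$, and $T$ does not meet $C$. For $E_i\subset T$ we have $\deg\mG|_{E_i}=b_i$, so $\xi$ has no zero on $T$ as a section of $\mG$.

It remains to show that $\det T=0$ in $F$. This is the Camacho--Sad argument \cite{CS}. The quotient of $V|_T$ by the line spanned by $\xi$ has degree $b_i-a_i=0$ on each component. Since $T$ is a tree of rational curves, this quotient is trivial. We obtain a nowhere vanishing section $\omega$ of $\Omega^1(\log\Delta)|_T$ which annihilates that line.

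The residue $r_i=\omega(\theta_i)$ is constant on each $E_i\subset T$. If $E_j\not\subset T$ meets $T$, then $E_j$ is dicritical, so $\omega(\theta_j)=0$ at the intersection point. For $E_i\subset T$ choose a rational function $h$ of order one along $E_i$. Then $\omega-r_i\,dh/h$ is a rational $1$-form on $E_i$, and the residue theorem gives
$$\sum_{E_j\subset T}r_j\,(E_j\cdot E_i)=0\quad\text{in }F .$$
If all $r_i$ were zero, $\omega$ would be a regular $1$-form on each $E_i\cong\mathbb P^1$, hence zero. So the intersection matrix of $T$ is singular over $F$.
\end{proof}

A block not containing $E_N$ is the dead branch at some special $R_j$, or is of the form $T_{lj}$ with $R_j$ special. For each $j$ there is at most one block of each type. Their determinants are coprime and at most $\beta_j/e_j$. This proves the following.

\begin{lem}\label{lem.res}
The number of resonant blocks is at most the number of indices $j\geq1$ with $0<p\leq\beta_j/e_j$.\qed
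\end{lem}

\begin{proof}[Proof of Proposition \ref{prop.upper}]
If $\beta_0\leq2$, there are only finitely many equivalence classes with semigroup $\Gamma$ in any characteristic (\cite{MP}, \cite{Ng}). So assume $\beta_0\geq3$. We claim that
\begin{equation}\label{eq.c}
c\geq\beta_1/e_1+\beta_2+\dots+\beta_g\qquad\text{and}\qquad c\geq\beta_g+2 .
\end{equation}
Put $b=\beta_1/e_1$. If $g=1$, then $b\geq4$ and $c\geq2(b-1)\geq b+2$. If $g\geq2$, then
$$c-\sum_{j\geq2}(n_j-1)\beta_j=e_1\big((n_1-1)(b-1)-1\big)+1\geq2b-3\geq b\geq3 .$$
This proves \eqref{eq.c}.

By Lemma \ref{lem.KS} we have $\dim\Sigma/\mA\leq\sigma(\Gamma)+\dim H$. Start with $H'=H$. As long as $H'\neq0$, replace it by $H'_i$, with $E_i$ chosen as in Lemma \ref{lem.cases}. The polar cycles decrease, and at each step the coefficient of the chosen $E_i$ decreases strictly.

In a step of type (1), the coefficient $Y_i$ of $E_i=R_j$ is a positive multiple of $p$ by Lemma \ref{lem.polar}(2). Each pair $(j,Y_i)$ occurs at most once. By \eqref{eq.Z} and Lemma \ref{lem.W}(2) we have $Y_i\leq c-2$ if $j=g$, and $Y_i<\beta_{j+1}$ if $j<g$. In the steps of type (2), each resonant block occurs at most once.

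If $p=0$ or $p\geq c-1$, then no step is possible, by \eqref{eq.c} and Lemma \ref{lem.res}. So $H=0$. For arbitrary $p>0$ we obtain
$$\dim H\leq\frac{c}{p}+2\sum_{j<g}\frac{\beta_{j+1}}{p}+\sum_{j\leq g}\frac{\beta_j}{e_jp}\leq\frac{4c}{p},$$
where the sums start at $j=1$.
\end{proof}

\section{Parameterizations with excess modality}\label{sec.ex}

The two kinds of steps in the last proof reflect two actual phenomena. We use that two parameterizations are equivalent if and only if a substitution $t\mapsto tu(t)$, with $u$ a unit, maps the subring $K[[x(t),y(t)]]$ of one onto that of the other.

\begin{exmp}[The bound $p\geq c-1$ is sharp]
The following family is known to be non-simple (see \cite{MP} and \cite[Section 4.2.1]{BGMP}); we include the short argument. Let $p\geq17$ and
$$\psi_a=(t^4,\ t^6+t^{p-6}+at^{p-4}).$$
Then $\Gamma=\langle4,6,p\rangle$, $\sigma(\Gamma)=0$ and $p=c-3$. The ring of $\psi_{a}$ has no terms of odd degree below $p-6$, and each of its elements has equal coefficients at $t^6$ and $t^{p-6}$.

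Suppose that $t\mapsto tu$ maps the ring of $\psi_a$ onto that of $\psi_{a'}$. Applying it to $x$ shows that $u$ has no odd term below degree $p-10$. Applying it to $y$ then gives $u(0)^{p-12}=1$. Finally,
$$y^2-x^3\equiv2t^p+2at^{p+2}\pmod{t^{p+3}},$$
and $p+2\notin\Gamma$, so $a'=au(0)^2$. The equivalence classes in the family are finite. Hence $\Amod(\psi_a)\geq1>\sigma(\Gamma)$.
\end{exmp}

\begin{exmp}[The order $c/p$ is attained]\label{ex.3}
Let $p>0$, $p\neq3$, and let $b\geq10$ be prime to $3$. The semigroup $\langle3,b\rangle$ has $\sigma=0$ and $c=2b-2$. Put $n=\lceil(b-3)/(3p)\rceil$ and $\mu=b-3-3n>0$. Consider the family
$$\psi_f=\big(t^3,\ t^b(1+f)\big),\qquad f=\sum f_it^i,$$
where $0<i<b-3$, $\ i\equiv b\bmod3$, and either $p\mid i$ or $i\geq\mu$.

Suppose that $t\mapsto tu$ maps the ring of $\psi_f$ onto that of $\psi_{\tilde f}$. Modulo $t^{2b}$ the latter ring is $K[[t^3]]+K[[t^3]]\,t^b(1+\tilde f)$. Applying the substitution to $x$ gives $u\equiv w\bmod t^{b-3}$ with $w\in K[[t^3]]$. Applying it to $y$ and separating the exponents modulo $3$ gives
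$$\tilde f(t)\equiv f(tw)\pmod{t^{b-3}}.$$
By the choice of exponents, the right-hand side depends only on $w\bmod t^{3n}$. So the equivalence classes in the family have dimension at most $n$. The family has $n$ coefficients with $i\geq\mu$, and at least $\lfloor(\mu-1)/(3p)\rfloor$ others. Therefore
$$\Amod(t^3,t^b)\geq\Big\lfloor\frac{\mu-1}{3p}\Big\rfloor\geq\frac{c}{12p}-2 .$$
\end{exmp}

\begin{rem}
For instance, $(t^3,t^{43})$ is at least bimodal in characteristic $5$. So the series $\langle3,k\rangle$ in the tables of \cite{BGMP} (version of January 2023) is not unimodal for large $k$. The reduction in Lemma 4.1(1) of that paper assumes that a certain coefficient is nonzero. For large $b$ this coefficient vanishes for the general member of the family in Example \ref{ex.3}.
\end{rem}

\section{Genzmer's formula in positive characteristic}

The number $\dim\Sigma_\Gamma/\mA$ is the generic dimension of Zariski's moduli space. It equals $\sigma(\Gamma)$ in many more characteristics than the modality does. For $K=\mathbb C$ the following is the theorem of \cite{Ge}.

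\begin{thm}\label{thm.generic}
Let $p=0$ or $p>\beta_0$. Then
$$\sigma(\Gamma)\leq\dim\Sigma_\Gamma/\mA\leq\sigma(\Gamma)+g .$$
If the integers $0,e_0\beta_1,\dots,e_{g-1}\beta_g$ are pairwise distinct in $K$, then $\dim\Sigma_\Gamma/\mA=\sigma(\Gamma)$.
\end{thm}

\begin{proof}
The lower bound is Proposition \ref{prop.lower}. For the upper bound we may assume $\Gamma\neq\mathbb N$. Apply Section \ref{sec.upper} to the generic member of the family $(\psi_\lambda)$ of Section \ref{sec.lower}, over $F=K(S)$. Over a common extension field it is equivalent to the generic point of $\Sigma_\Gamma$. So $\dim\Sigma_\Gamma/\mA\leq h^1(V)$ by Lemma \ref{lem.KS}(2).

We first show that $\kappa$ is surjective. Let $V_i$ be the sheaf of vector fields tangent to the exceptional divisor on the blow-up of $P_1,\dots,P_i$. Define $\kappa_i:\Der_K(F)\to H^1(V_i)$ in the same way as $\kappa$.

By the dual of \eqref{eq.blow}, $V_i$ has no higher direct image under the $i$-th blow-up, and its direct image consists of the fields in $V_{i-1}$ which vanish at $P_i$. So $H^1(V_1)=0$, and each map $H^1(V_i)\to H^1(V_{i-1})$ is surjective. Its kernel is zero if $P_i$ is satellite. If $P_i$ is free, the kernel is spanned by the class of $\partial/\partial y_i$ under the connecting map, and this class is $\pm\kappa_i(\partial/\partial\lambda_i)$. By induction, $\kappa_M$ is surjective.

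On $X$ we have $V_N/V\cong F[[t]]$, and the direct image of $V_M$ is the preimage of $t^{M-N}F[[t]]$. So the kernel of $H^1(V)\to H^1(V_M)$ is the image of $t^{M-N}F[[t]]$ under the connecting map. By Lemma \ref{lem.W}(3), $H^1(V)$ is annihilated by a power of $x$ depending only on $\Gamma$. Hence this kernel is zero for $M\gg0$, and $\kappa$ is surjective.

Lemma \ref{lem.KS}(1) now gives $H=H^1(\mG)^*$, which is an $F[[x,y]]$-module. Suppose that $H\neq0$ and that its polar cycle $Z$ is not reduced. By Lemmas \ref{lem.cases}(1) and \ref{lem.polar}(2), some special $E_i=R_j$ has $Y_i$ a positive multiple of $p$. In particular $p>0$.

Let $Z_x$ be the exceptional part of the divisor of $x$. For every effective cycle $Z'$ we have $xU_{Z'}=U_{Z'+Z_x}$. So $xH\subset H$ has polar cycle $(Z-Z_x)^+$. For this subspace, $Y_i$ is replaced by $Y_i-\beta_0/e_j$. This number is positive and prime to $p$, because $p>\beta_0$. That contradicts Lemma \ref{lem.polar}(2).

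Thus only steps of type (2) occur, and $h^1(\mG)$ is at most the number of resonant blocks. This number is at most $g$ by Lemma \ref{lem.res}. The $n_j$ are nonzero in $K$, so by \eqref{eq.det} there is no resonant block if $\rho_0,\dots,\rho_g$ are distinct in $K$. The theorem follows from \eqref{eq.chi}.
\end{proof}

For $\Gamma=\langle4,10,2k+11\rangle$ and $p>5$, the condition says that $p$ divides neither $2k+11$ nor $2k-9$. These are exactly the two cases in which a second modulus is found by direct computation in \cite[Section 4.2.3]{BGMP}.

\end{document}
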